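\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Exact error asymptotics for smooth Wong--Zakai approximations of rough random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
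\maketitle

\begin{abstract}
We determine the error of the smooth stationary Wong--Zakai approximation, at scale $\delta$, of a rough differential equation driven by a fractional Brownian motion with Hurst index $H\in(\frac14,\frac12)$. For a Lipschitz drift, the uniform error is $O(\delta^{2H-1/2})$ in every $L^q$, with no loss in the exponent. If the drift is also differentiable along the solution, the normalized error converges in law to an integral of the Lie brackets of the vector fields against independent Brownian motions. On a shift-invariant set of full measure it then obeys a functional law of the iterated logarithm. This gives the exact pathwise rate $\delta^{2H-1/2}\sqrt{2\log\log(1/\delta)}$ for the associated random dynamical systems, together with its constant.
\end{abstract}

\section{Introduction}

The subject of this paper is the rough differential equation
\begin{equation}\label{eq:rde}
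dy=b(y)\,dt+\sum_{i=1}^d g_i(y)\,d\bX^i,\qquad y_0\in\R^m,
\end{equation}
where $\bX$ is the geometric lift of a fractional Brownian motion $X$ in $\R^d$, $d\ge2$, with Hurst index $H\in(\frac14,\frac12)$. The assumptions on $b$ and $g$ are given in Section \ref{sec:rde}.

Replacing the noise by a more regular path goes back to Wong and Zakai \cite{WZ}. Interpolation on a grid destroys the stationarity of the increments, so in the theory of random dynamical systems one prefers the moving average
\begin{equation}\label{eq:box}
X^\delta_t=\frac1\delta\int_0^t(X_{s+\delta}-X_s)\,ds .
\end{equation}
Let $y^\delta$ solve the ordinary differential equation driven by $X^\delta$. This scheme was treated by rough path methods in \cite{GGGLS} for Brownian motion. Cao, Gao and Schmalfuss \cite{CGS} considered $H\in(\frac13,\frac12]$, a Lipschitz drift and $g\in C^3_b$. They proved that $y^\delta\to y$ as the continuous parameter $\delta$ tends to zero, on a shift-invariant set of full measure. Their theorem gives no rate for the solutions.

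Rates are known from other work. For $H>\frac14$, Friz and Riedel \cite{FR} obtained every Wong--Zakai rate strictly below
\[
\gamma:=2H-\tfrac12 ,
\]
for sufficiently smooth vector fields. See \cite{BFRS} for the $L^q$ version and \cite{GK} for another proof. The loss in the exponent is still present, for $H\le\frac12$, in the recent upper bounds for signatures in \cite{Hu}. For $H>\frac13$ more is known about schemes on a grid. Naganuma \cite{Na} found the exact rate of the piecewise linear approximation. Following the analysis of the discretized L\'evy area in \cite{NTU}, Liu and Tindel \cite{LiT} found the asymptotic error distribution of a modified Euler scheme. Aida and Naganuma \cite{AN} identified the leading error term of four schemes, for $b\in C^2_b$ and $g\in C^4_b$. For scalar equations see \cite{Ue}.

We describe the error for all $H\in(\frac14,\frac12)$, for a class of moving averages which contains \eqref{eq:box}. The drift is Lipschitz and may be unbounded. We take $g\in C^3_b$ if $H>\frac13$, exactly as in \cite{CGS}, and $g\in C^4_b$ otherwise. The main result, Theorem \ref{thm:main}, has three parts. The first is the bound
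\[
\Big\|\sup_{t\le T}|y^\delta_t-y_t|\Big\|_{L^q}\le C\delta^{\gamma}.
\]
For the two limit theorems we also need $b$ to be differentiable at $y_t$ for almost every $t$. The second part is the convergence in law
\begin{equation}\label{eq:introclt}
\delta^{-\gamma}(y^\delta_t-y_t)\ \longrightarrow\ \sigma\sum_{i<j}\int_0^tJ_tJ_s^{-1}[g_i,g_j](y_s)\,dW^{ij}_s
\end{equation}
as processes. Here $J$ is the Jacobian of the flow, the $W^{ij}$ are Brownian motions independent of $X$, and $\sigma$ is the explicit constant \eqref{eq:sigma}. The third part is a law of the iterated logarithm in the form of Strassen \cite{St}. It holds on one shift-invariant set for all coefficients and initial values, and it implies
\begin{equation}\label{eq:introlil}
\limsup_{\delta\to0}\frac{|y^\delta_t-y_t|}{\delta^\gamma\sqrt{2\log\log(1/\delta)}}=\sigma\sqrt{\lambda_{\max}(\Sigma_t)},
\end{equation}
where $\sigma^2\Sigma_t$ is the covariance of the limit in \eqref{eq:introclt} given $X$. The form of the limit \eqref{eq:introclt} is the one suggested by \cite{NTU,LiT,AN}. We know of no earlier loss-free rate or limit law for multidimensional equations with $H\le\frac13$, and of no law of the iterated logarithm for the Wong--Zakai error at any $H$. The theorem does not extend to either endpoint of $(\frac14,\frac12)$; see Remark \ref{rem:sharp}.

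There are two difficulties. First, an exact rate requires loss-free estimates for the third order iterated integrals, and \eqref{eq:introlil} requires Gaussian tails, which variables in the third Wiener chaos do not have. We condition on all components of $X$ but one, and bound the conditional variance path by path through the Besov regularity $X\in B^H_{r,\infty}$ of \cite{CKR}. Unlike H\"older regularity, this holds at the exponent $H$ itself. Second, the rate $\delta^\gamma$ is not available in the usual rough path metric. We use instead the two-exponent distance of Gassiat and Klose \cite{GK}. By the method of Davie \cite{Da} we show that the solution map is Lipschitz, and can be linearized, in this weaker distance with no additional smoothness of $g$.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:noise} proves the three statements for the rough path itself. Section \ref{sec:rde} transfers them to the solutions and to the random dynamical systems. Appendix \ref{app:A} states the results which we quote, and Appendix \ref{app:B} contains the local estimates for the equation.

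\section{Preliminaries}\label{sec:pre}

Throughout, $H\in(\frac14,\frac12)$ and $\gamma=2H-\frac12$. Put $N=3$ if $H>\frac13$ and $N=4$ if $H\le\frac13$. We fix $\beta$ with
\begin{equation}\label{eq:beta}
\max\Big\{\gamma,\ \frac{1+\gamma}4,\ \frac1N\Big\}<\beta<H,\qquad p:=1/\beta .
\end{equation}
Constants $C$ are deterministic, do not depend on $\delta$, and need not be the same at each occurrence. The letter $I$ denotes a compact interval, and $z_{s,t}=z_t-z_s$. We write $\pi_n(s,t)$ for the partition of $[s,t]$ into $n$ equal intervals.

A word $w$ has letters in $\{1,\dots,d\}$ and, unless stated otherwise, length $|w|\in\{1,2,3\}$. For a family $\Lambda=(\Lambda^w_{s,t})$ indexed by words and by $s\le t$ in $I$, let
\[
\|\Lambda\|_{\beta}=\max_w\sup_{s<t}\frac{|\Lambda^w_{s,t}|}{(t-s)^{|w|\beta}},\qquad
\|\Lambda\|_{\beta,\gamma}=\max_w\sup_{s<t}\frac{|\Lambda^w_{s,t}|}{(t-s)^{|w|\beta-\gamma}} .
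\]

\begin{definition}
The lift of $x\in C^1(I,\R^d)$ is the family
\[
x^{i_1\dots i_k}_{s,t}=\int_{s<u_1<\dots<u_k<t}dx^{i_1}_{u_1}\cdots dx^{i_k}_{u_k},\qquad k\le3 .
\]
The space $\mathcal C^\beta_g(I)$ of geometric rough paths $\bx=(x^w_{s,t})$ is the closure of these lifts under $\|\cdot\|_\beta$.
\end{definition}

We keep three levels even when $\beta>\frac13$. With $x^\emptyset=1$, every geometric rough path satisfies Chen's relation
\begin{equation}\label{eq:chen}
x^w_{s,t}=\sum_{w=w'w''}x^{w'}_{s,u}x^{w''}_{u,t},
\end{equation}
where $w'$ or $w''$ may be empty. On each $[s,t]$ it also satisfies the shuffle relations
\begin{equation}\label{eq:shuffle}
x^{ij}+x^{ji}=x^ix^j,\quad 6x^{iii}=(x^i)^3,\quad 2x^{iij}=x^ix^{ij}-x^{iji},\quad 2x^{jii}=x^ix^{ji}-x^{iji}.
\end{equation}
We call the words $ij$ with $i\ne j$, and $ijk$ with $j\notin\{i,k\}$, \emph{good}. By \eqref{eq:shuffle}, the first level and the good words determine $\bx$. Reductions of this kind are standard for Gaussian rough paths \cite{FV,FR}.

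A control is a continuous superadditive function of $s\le t$ which vanishes on the diagonal. Let $\varpi_\bx(s,t)$ be the $p$-th power of the homogeneous $p$-variation norm of $\bx$ on $[s,t]$. It is a control, and it is comparable to $\sup_\pi\sum_{[u,v]\in\pi}\max_w|x^w_{u,v}|^{p/|w|}$, where $\pi$ runs over the partitions of $[s,t]$; see \cite{FV}. Let $\cN(\bx)\ge1$ be the least number of intervals in a partition of $I$ such that $\varpi_\bx\le1$ on each of them. Then
\begin{equation}\label{eq:control}
\varpi_\bx(s,t)\le C(1+\|\bx\|_\beta)^p(t-s),\qquad \cN(\bx)\le C(1+\|\bx\|_\beta)^p .
\end{equation}

Let $\Omega$ be the space of continuous paths $\omega:\R\to\R^d$ with $\omega_0=0$, and let $X(\omega)=\omega$. Under $\PP$, the components of $X$ are independent fractional Brownian motions with $\E|X^i_{s,t}|^2=|t-s|^{2H}$. The shifts $\theta_\tau\omega=\omega_{\tau+\cdot}-\omega_\tau$ preserve $\PP$. A random dynamical system over an invariant set $\Omega'$ is a measurable map $\varphi:\R^+\times\Omega'\times\R^m\to\R^m$ such that $\varphi(0,\omega,\cdot)$ is the identity and $\varphi(t+s,\omega,\cdot)=\varphi(t,\theta_s\omega,\varphi(s,\omega,\cdot))$; see \cite{Ar}.

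Put $\hat F(\xi)=\int e^{\ii\xi u}F(u)\,du$ and
\[
\mu(d\xi)=c_H|\xi|^{1-2H}d\xi,\qquad c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}.
\]
The Wiener integral has the spectral representation $\int F\,dX^j=\int\hat F\,d\zeta^j$, where the $\zeta^j$ are independent Hermitian Gaussian random measures with intensity $\mu$. By Plancherel's theorem its variance, for $F\in L^2(\R)$, is
\begin{equation}\label{eq:H}
\|F\|_\cH^2:=\int|\hat F|^2d\mu=c_H'\int_0^\infty\|F(\cdot+h)-F\|_{L^2}^2\,h^{2H-2}dh .
\end{equation}
This norm is translation invariant, and the second formula gives
\begin{equation}\label{eq:product}
\|FG\|_\cH\le\|F\|_\infty\|G\|_\cH+\|F\|_\cH\|G\|_\infty .
\end{equation}
Finally, $\|Z\|_\psi=\inf\{a>0:\E e^{|Z|^2/a^2}\le2\}$ is the sub-Gaussian norm, and for small $\delta$ we put
\[
L_\delta=\sqrt{2\log\log(1/\delta)} .
\]

\section{The error of the smooth approximation of the fractional Brownian rough path}\label{sec:noise}

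Let $\chi$ be a probability density of bounded variation with support in $[-1,1]$. For $\delta\in[0,1]$ define
\[
X^\delta_t=\int\chi(v)\,(X_{t+\delta v}-X_{\delta v})\,dv .
\]
The choice $\chi=1_{[0,1]}$ gives \eqref{eq:box}. For $\delta>0$, the derivative $\dot X^\delta_t=-\delta^{-1}\int X_{t+\delta v}\,d\chi(v)$ is continuous in $(\delta,t)$. Hence the lift $\bX^\delta$ is defined for every $\omega$, and it is continuous in $\delta\in(0,1]$ for the norms of Section \ref{sec:pre}. Moreover,
\begin{equation}\label{eq:shift}
\bX^\delta_{s,t}(\theta_\tau\omega)=\bX^\delta_{s+\tau,t+\tau}(\omega).
\end{equation}
We let $\bX^0=\bX$ be the natural lift of Theorem \ref{thm:lift}. For bounded $F$ with compact support and $\|F\|_\cH<\infty$ we have
\begin{equation}\label{eq:dual}
\int F\,dX^{\delta,j}=\int\chi_\delta*F\,dX^j,\qquad \chi_\delta*F:=\int\chi(v)F(\cdot-\delta v)\,dv .
\end{equation}
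The constant in our limit theorems is $\sigma\in(0,\infty)$, where
\begin{equation}\label{eq:sigma}
\sigma^2=2\pi c_H^2\int_\R\big(1-|\hat\chi(x)|^2\big)^2|x|^{-4H}dx .
\end{equation}
For the scheme \eqref{eq:box}, $|\hat\chi(x)|^2=2(1-\cos x)/x^2$.

Fix $I$ and put $I^+=I+[-1,1]$. Fix $r\ge2$ so large that $\alpha:=H-1/r>\beta$. Define
\[
M_i=1+\sup_{s<t\in I^+}\frac{|X^i_{s,t}|}{(t-s)^\alpha}+\sup_{h>0}h^{-H}\Big(\int_{u,u+h\in I^+}|X^i_{u,u+h}|^rdu\Big)^{1/r},\qquad M=\max_iM_i .
\]
The following regularity statement is due to \cite{CKR}. We recall its short proof.

\begin{lemma}\label{lem:besov}
The random variable $M$ has moments of all orders.
\end{lemma}

\begin{proof}
Let $V_k=2^{krH}\int_{u,u+2^{-k}\in I^+}|X^i_{u,u+2^{-k}}|^rdu$. Then $\E V_k\le C$. The correlation function $c(u)=\E X^i_{0,1}X^i_{u,u+1}$ is integrable, and the Hermite expansion of $|x|^r$ gives
\[
\operatorname{Var}V_k\le C\int_{I^+}\int_{I^+}|c(2^k(u-v))|\,du\,dv\le C2^{-k}.
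\]
Thus $\sup_kV_k<\infty$ almost surely. By the binary expansion of $h$ and Minkowski's inequality, the last term in $M_i$ is at most $C\sup_kV_k^{1/r}$. The H\"older term is finite because $\alpha<H$. Fernique's theorem gives the moments.
\end{proof}

Let $\delta,\delta'\in[0,1]$ and $\eps=|\delta-\delta'|$. Up to an additive constant, $z=X^{\delta,i}-X^{\delta',i}$ equals $\int\chi(v)(X^i_{\cdot+\delta v}-X^i_{\cdot+\delta'v})\,dv$. By Minkowski's inequality, $z$ satisfies on $I$
\begin{equation}\label{eq:z}
|z_{u,u+h}|\le A(h\wedge\eps)^\alpha,\qquad\Big(\int_{u,u+h\in I}|z_{u,u+h}|^rdu\Big)^{1/r}\le A(h\wedge\eps)^H
\end{equation}
with $A=2M_i$. The path $z=X^{\delta,i}$ satisfies the same bounds with $\eps=\infty$.

In the next two lemmas we fix $[s,t]\subset I$ and $n\ge1$, and put
\[
\ell=(t-s)/n,\qquad\kappa=1\wedge(\eps/\ell).
\]
For $[u,v]\in\pi_n(s,t)$ and $\tau\in[u,v)$, let $Pz(\tau)=z_{u,\tau}$ and $Qz(\tau)=z_{\tau,v}$. Both functions are set to zero outside $[s,t)$.

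\begin{lemma}\label{lem:PQ}
If $z$ satisfies \eqref{eq:z} and $F\in\{Pz,Qz\}$, then
\[
\|F\|_\infty\le A\ell^\alpha\kappa^\gamma,\qquad
\|F\|_\cH\le CA\sqrt n\,\ell^{\alpha+H}\kappa^\gamma,\qquad
\|F(\cdot+h)-F\|_{L^2}\le CA\sqrt n\,\ell^{\alpha+H-\gamma}|h|^H .
\]
\end{lemma}

\begin{proof}
The first bound holds because $\alpha>\gamma$. We claim that, for $h=x\ell>0$,
\begin{equation}\label{eq:modulus}
\|F(\cdot+h)-F\|_{L^2}^2\le CA^2n\,\ell^{1+2\alpha}\big[(x\wedge\kappa)^{2H}+(x\wedge1)\kappa^{2\gamma}\big].
\end{equation}
For $x>1$ this follows from the first bound and the length of the support. Let $x\le1$. By H\"older's inequality, the points $\tau$ for which $\tau$ and $\tau+h$ lie in the same cell contribute at most $nA^2\ell^{1-2/r}(h\wedge\eps)^{2H}$. This is the first term. The other points which contribute have measure at most $(n+1)h$, and they give the second term.

The third bound follows from \eqref{eq:modulus}, since $x\wedge1\le x^{2H}$ and $\frac12-H=H-\gamma$. The second follows from \eqref{eq:H}, \eqref{eq:modulus} and
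\begin{equation}\label{eq:key}
\int_0^\infty(x\wedge a)^{2H}x^{2H-2}dx=Ca^{2\gamma},\qquad a>0 .
\end{equation}
This integral is finite precisely for $\frac14<H<\frac12$.
\end{proof}

\begin{lemma}\label{lem:good}
Let $w$ be good and $S^\delta=\sum_{[u,v]\in\pi_n(s,t)}X^{\delta,w}_{u,v}$. For $\delta,\delta'\in[0,1]$ and $\eps=|\delta-\delta'|$,
\[
\|M^{-|w|}S^\delta\|_\psi\le C\sqrt n\,\ell^{|w|\alpha},\qquad
\|M^{-|w|}(S^\delta-S^{\delta'})\|_\psi\le C\sqrt n\,\ell^{|w|\alpha}\kappa^\gamma .
\]
\end{lemma}

\begin{proof}
Put $F^\delta=PX^{\delta,i}$ if $w=ij$, and $F^\delta=PX^{\delta,i}\cdot QX^{\delta,k}$ if $w=ijk$. Since $w$ is good, these functions are independent of $X^j$. For $\delta>0$, Fubini's theorem and \eqref{eq:dual} give
\begin{equation}\label{eq:rep}
S^\delta=\int F^\delta\,dX^{\delta,j}=\int\chi_\delta*F^\delta\,dX^j .
\end{equation}
Let $M'=\max_{l\ne j}M_l$ and $B=(M')^{|w|}\sqrt n\,\ell^{|w|\alpha}$. Lemma \ref{lem:PQ}, the inequality \eqref{eq:product}, its analogue for $L^2$ increments, and $\ell^H\le C\ell^\alpha$ yield
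\[
\|F^\delta\|_\cH\le CB,\qquad\|F^\delta-F^{\delta'}\|_\cH\le CB\kappa^\gamma,\qquad\|F^\delta(\cdot+h)-F^\delta\|_{L^2}\le CB\ell^{-\gamma}|h|^H .
\]
Let $|a|\le\eps$ and $G=F^\delta(\cdot+a)-F^\delta$. The last bound gives $\|G(\cdot+h)-G\|_{L^2}\le CB\ell^{-\gamma}(h\wedge\eps)^H$. Hence $\|G\|_\cH\le CB(\eps/\ell)^\gamma$ by \eqref{eq:key}. Also $\|G\|_\cH\le CB$. Averaging against $\chi$, we get $\|\chi_\delta*F^\delta-\chi_{\delta'}*F^\delta\|_\cH\le CB\kappa^\gamma$. Since $\chi_{\delta'}*{}$ does not increase the norm,
\[
\|\chi_\delta*F^\delta-\chi_{\delta'}*F^{\delta'}\|_\cH\le CB\kappa^\gamma .
\]
Taking $\delta'=0$ and $\delta\to0$, we see from Theorem \ref{thm:lift} that \eqref{eq:rep} also holds for $\delta=0$.

Given $(X^l)_{l\ne j}$, the variables $S^\delta$ and $S^\delta-S^{\delta'}$ are therefore centered Gaussian, with standard deviations at most $CB$ and $CB\kappa^\gamma$. This proves both bounds with $M'$ in place of $M$, and $M'\le M$.
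\end{proof}

\begin{theorem}\label{thm:rate}
There is $\lambda_0>0$ such that, for all $\delta,\delta'\in[0,1]$,
\[
\big\|M^{-3}\|\bX^\delta-\bX^{\delta'}\|_{\beta,\gamma}\big\|_\psi\le C|\delta-\delta'|^\gamma,\qquad
\big\|M^{-3}\|\bX^\delta-\bX^{\delta'}\|_{\beta}\big\|_\psi\le C|\delta-\delta'|^{\lambda_0}.
\]
Consequently, for every $q<\infty$,
\begin{equation}\label{eq:Lq}
\big\|\|\bX^\delta-\bX\|_{\beta,\gamma}\big\|_{L^q}\le C_q\delta^\gamma,\qquad\big\|\|\bX^\delta-\bX\|_{\beta}\big\|_{L^q}\le C_q\delta^{\lambda_0},
\end{equation}
and almost surely, as $\delta\to0$,
\begin{equation}\label{eq:as}
\|\bX^\delta-\bX\|_{\beta,\gamma}=O(\delta^\gamma L_\delta),\qquad\|\bX^\delta-\bX\|_\beta\to0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $0<\lambda\le\gamma$ and $\eps=|\delta-\delta'|>0$. For every word $w$,
\begin{equation}\label{eq:allwords}
\|M^{-|w|}X^{\delta,w}_{s,t}\|_\psi\le C(t-s)^{|w|\alpha},\qquad
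\|M^{-|w|}(X^{\delta,w}_{s,t}-X^{\delta',w}_{s,t})\|_\psi\le C\eps^\lambda(t-s)^{|w|\alpha-\lambda}.
\end{equation}
For $|w|=1$ this holds even in $L^\infty(\PP)$, by \eqref{eq:z}. For good words it is Lemma \ref{lem:good} with $n=1$. For the other words it follows from \eqref{eq:shuffle}, because in each product there all factors but at most one belong to the first level.

Put $a=|w|\alpha-\lambda$ and $\Gamma_{s,t}=\eps^{-\lambda}M^{-|w|}(X^{\delta,w}_{s,t}-X^{\delta',w}_{s,t})$. The products in \eqref{eq:chen} also contain at most one factor above the first level. Hence \eqref{eq:allwords} gives
\[
\|\Gamma_{s,t}\|_\psi\le C(t-s)^a,\qquad\|\Gamma_{s,t}-\Gamma_{s',t'}\|_\psi\le C(|s-s'|+|t-t'|)^{\alpha-\lambda}.
\]
Let $0<a'<a''<a$ and $D_k=\{(s,t)\in I^2:0\le t-s\le2^{-k}|I|\}$. On $D_k$, interpolation between the two bounds gives
\[
\|\Gamma_{s,t}-\Gamma_{s',t'}\|_\psi\le C2^{-ka''}(|s-s'|+|t-t'|)^{(1-a''/a)(\alpha-\lambda)} .
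\]
The field $\Gamma$ is continuous and vanishes on the diagonal. By Lemma \ref{lem:chain}(a), $\|\sup_{D_k}|\Gamma|\|_\psi\le C2^{-ka''}$. Therefore
\[
\Big\|\sup_{s<t}\frac{|\Gamma_{s,t}|}{(t-s)^{a'}}\Big\|_\psi\le C\sum_{k\ge0}2^{k(a'-a'')}\le C .
\]
The first assertion is the case $\lambda=\gamma$, $a'=|w|\beta-\gamma$. For the second, take $\lambda=\lambda_0<\min\{\gamma,\alpha-\beta\}$ and $a'=|w|\beta$. Now \eqref{eq:Lq} follows from Lemma \ref{lem:besov}, and \eqref{eq:as} from Lemma \ref{lem:chain}(b).
\end{proof}

We turn to the limits of the normalized error
\[
\Lambda^\delta=\delta^{-\gamma}(\bX^\delta-\bX),
\]
beginning with its second level. Let $f=(f^{ij})_{i<j}$ be a step function on $I$, given together with a representation $f^{ij}=\sum_lf^{ij}_l1_{[s_l,t_l)}$. Put
\[
\|f\|^2=\sum_{i<j}\|f^{ij}\|_{L^2}^2,\qquad Z_\delta(f)=\sum_{i<j}\sum_lf^{ij}_l\Lambda^{\delta,ij}_{s_l,t_l}.
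\]
The next proof writes $Z_\delta(f)$ as a sum of double integrals against $\zeta^i(d\xi)\zeta^j(d\eta)$. For $R\ge2$, let $Z^R_\delta(f)$ be obtained by restricting both $\xi$ and $\eta$ to the band $\{\xi:R^{-1}\le\delta|\xi|\le R\}$.

\begin{lemma}\label{lem:spectral}
With constants depending on $f$, the following hold.
\begin{itemize}
\item[(a)] $\E Z_\delta(f)^2\to\sigma^2\|f\|^2$ as $\delta\to0$.
\item[(b)] $\E|Z_\delta(f)-Z^R_\delta(f)|^2\le C(\delta^{1-2H}+R^{1-4H})$.
\item[(c)] Each of $Z_\delta(f)$ and $Z^R_\delta(f)$ has the form $\sum_kc_k(G_k^2-1)$, with independent standard normal $G_k$ and $\sup_k|c_k|\le C\delta^{1/2-H}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\ne j$ and $\delta>0$,
\[
X^{\delta,ij}_{s,t}=\iint\hat\chi(\delta\xi)\hat\chi(\delta\eta)\,k(\xi,\eta)\,\zeta^i(d\xi)\zeta^j(d\eta),
\]
where, with $e$ the Fourier transform of $1_{[s,t]}$,
\[
k(\xi,\eta)=\iint_{s<u<v<t}e^{\ii\xi u+\ii\eta v}du\,dv=\frac{e(\xi+\eta)-e^{\ii\xi s}e(\eta)}{\ii\xi}=\frac{e^{\ii\eta t}e(\xi)-e(\xi+\eta)}{\ii\eta}.
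\]
Write $\langle\xi\rangle=1+|\xi|$, so that $|e(\xi)|\le C\langle\xi\rangle^{-1}$. Let $\mathcal D=\{|\xi|\ge1,\ |\xi+\eta|\le|\xi|/2\}$. On $\mathcal D$ we have $\frac12|\xi|\le|\eta|\le\frac32|\xi|$. We claim that
\begin{equation}\label{eq:k}
\Big|k(\xi,\eta)-1_{\mathcal D}\frac{e(\xi+\eta)}{\ii\xi}\Big|\le\frac C{\langle\xi\rangle\langle\eta\rangle}.
\end{equation}
For $|\xi|\ge1$ use the first quotient, noting that $|\eta|\le3|\xi+\eta|$ outside $\mathcal D$. For $|\xi|<1$ use the second quotient and the boundedness of $k$. As $4H>1$, \eqref{eq:k} shows that $k\in L^2(\mu\otimes\mu)$. So the representation extends to $\delta=0$, and $X^{\delta,ij}_{s,t}-X^{ij}_{s,t}$ has the kernel $(\hat\chi(\delta\xi)\hat\chi(\delta\eta)-1)k$.

We simplify this kernel in two steps. First,
\[
|\hat\chi(\delta\xi)\hat\chi(\delta\eta)-1|\le2(1\wedge\delta|\xi|)+2(1\wedge\delta|\eta|),\qquad\int\frac{(1\wedge\delta|\xi|)^2}{\langle\xi\rangle^2}\,d\mu\le C\delta^{2H},
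\]
and $\int\langle\xi\rangle^{-2}d\mu<\infty$. Thus the error in \eqref{eq:k} contributes $O(\delta^H)$ in $L^2(\mu\otimes\mu)$. Second, on $\mathcal D$ we replace $\hat\chi(\delta\eta)$ by $\hat\chi(-\delta\xi)$. The two differ by at most $2\wedge\delta|\xi+\eta|$, so the squared norm of this error is at most
\[
C\int_{|\xi|\ge1}|\xi|^{-4H}d\xi\int(z^{-2}\wedge\delta^2)\,dz\le C\delta .
\]
Hence, up to $O(\delta^{H-\gamma})=O(\delta^{1/2-H})$ in $L^2(\mu\otimes\mu)$, the $ij$ kernel of $Z_\delta(f)$ is
\[
a^{ij}_\delta(\xi,\eta)=\delta^{-\gamma}1_{\mathcal D}\,\frac{|\hat\chi(\delta\xi)|^2-1}{\ii\xi}\,\hat f^{ij}(\xi+\eta).
\]
Different pairs $i<j$ give orthogonal variables. With $x=\delta\xi$ and $z=\xi+\eta$,
\[
\|a^{ij}_\delta\|^2_{L^2(\mu\otimes\mu)}=c_H^2\iint_{|x|\ge\delta\vee2\delta|z|}\big(1-|\hat\chi(x)|^2\big)^2|x|^{-1-2H}|x-\delta z|^{1-2H}|\hat f^{ij}(z)|^2dz\,dx .
\]
The integrand is at most $C(1\wedge x^2)|x|^{-4H}|\hat f^{ij}(z)|^2$, and dominated convergence gives (a). If $2/R\le|x|\le R/2$, then $\xi$ and $\eta$ both lie in the band. The remaining $x$ contribute $O(R^{1-4H})$, which gives (b).

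The form in (c) is the spectral decomposition of an element of the second chaos. The numbers $|c_k|$ are bounded by a constant times the largest operator norm on $L^2(\mu)$ of the kernels. Restriction to a band does not increase these norms, and the operator norm of the error is at most its $L^2$ norm. Finally, $1\wedge\delta|\xi|\le(\delta|\xi|)^H$, and $\langle\xi+\eta\rangle\le2|\xi|$ on $\mathcal D$. Thus
\[
|a^{ij}_\delta(\xi,\eta)|\,|\xi\eta|^{1/2-H}\le C\delta^{H-\gamma}1_{\mathcal D}|\xi|^{-H}\langle\xi+\eta\rangle^{-1}\le C\delta^{1/2-H}\langle\xi+\eta\rangle^{-1-H},
\]
and Young's convolution inequality gives (c).
\end{proof}

\begin{lemma}\label{lem:lil}
For each step function $f$ with $\|f\|>0$, almost surely $\limsup_{\delta\to0}Z_\delta(f)/L_\delta=\sigma\|f\|$.
\end{lemma}

\begin{proof}
Normalize so that $\sigma\|f\|=1$, and omit $f$ from the notation. Let $a,\rho\in(0,1)$.

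For the upper bound take $\delta_n=\rho^n$. Lemmas \ref{lem:spectral} and \ref{lem:chaos}(a) give
\[
\PP\big(Z_{\delta_n}>(1+a)L_{\delta_n}\big)\le n^{-(1+a)^2+o(1)}+C\delta_n^{1/2-H},
\]
which is summable. By \eqref{eq:allwords}, Lemma \ref{lem:chain}(b) applies to $M^{-2}\delta^\gamma Z_\delta$ with exponent $\gamma$. It controls $\delta\in[\delta_{n+1},\delta_n]$, and we obtain
\[
\limsup_{\delta\to0}Z_\delta/L_\delta\le\rho^{-\gamma}\big(1+a+CM^2(1-\rho)^\gamma\big)\quad\text{a.s.}
\]
Now let $a\to0$ and $\rho\to1$.

For the lower bound take $\delta_n=\exp(-n^{1+a})$ and $R_n=\exp(n^a/4)$, with $n$ large. Since $(n+1)^{1+a}-n^{1+a}\ge(n+1)^a$, the corresponding bands are disjoint. Hence the variables $Z^{R_n}_{\delta_n}$ are independent. By Lemma \ref{lem:spectral}(b), $\sum_n\E|Z_{\delta_n}-Z^{R_n}_{\delta_n}|^2<\infty$. So these differences tend to zero almost surely, and the variance of $Z^{R_n}_{\delta_n}$ tends to one. As $L_{\delta_n}^2=2(1+a)\log n$, Lemma \ref{lem:chaos}(a) gives
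\[
\PP\big(Z^{R_n}_{\delta_n}>(1-a)L_{\delta_n}\big)\ge n^{-(1-a)^2(1+a)+o(1)}-C\delta_n^{1/2-H}.
\]
This series diverges. By the second Borel--Cantelli lemma, the upper limit is at least $1-a$.
\end{proof}

Let $W$ be a process of antisymmetric $d\times d$ matrices whose entries $W^{ij}$, $i<j$, are independent standard Brownian motions, independent of $X$. Let $\cK_I$ be the set of absolutely continuous paths $V$ of antisymmetric matrices with $\sum_{i<j}\int_I|\dot V^{ij}|^2\le1$. For $V=W$ or $V\in\cK_I$, define $\cT(V)$ by
\[
\cT^i_{s,t}=0,\qquad\cT^{ij}_{s,t}=V^{ij}_{s,t},\qquad\cT^{ijk}_{s,t}=\int_s^tX^i_{s,u}\,dV^{jk}_u+\int_s^tX^k_{u,t}\,dV^{ij}_u .
\]
Integrals against $W$ are Wiener integrals, conditionally on $X$. Limits of families $(\Lambda^w_{s,t})$ are taken in the uniform topology.

\begin{theorem}\label{thm:noise}
\begin{itemize}
\item[(a)] On every $I$, the pair $(X,\Lambda^\delta)$ converges in law to $(X,\sigma\cT(W))$ as $\delta\to0$.
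\item[(b)] There are a $\theta$-invariant Borel set $\Omega'$ of full measure and a version of $\bX$ with the following property. For every $\omega\in\Omega'$ and every $I$, \eqref{eq:as} holds, the family $\Lambda^\delta/L_\delta$ is relatively compact as $\delta\to0$, and its set of limit points is $\{\sigma\cT(V):V\in\cK_I\}$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the structure of the limits.} By \eqref{eq:chen}, a multiple $\Lambda$ of $\bX^\delta-\bX$ has a modulus of continuity which depends only on bounds for $\|\Lambda\|_{\beta,\gamma}$, $\|\bX\|_\beta$ and $\|\bX^\delta\|_\beta$. By Theorem \ref{thm:rate}, the family $\Lambda^\delta$ is tight, and $\Lambda^\delta/L_\delta$ is almost surely relatively compact.

Let $\sigma\Lambda$ be a subsequential limit of either kind, taken jointly with $(X,\bX)$ in the first case. Then $\Lambda^i=0$, because $|\Lambda^{\delta,i}_{s,t}|\le2M\delta^{\alpha-\gamma}$. Subtract the relations \eqref{eq:chen} and \eqref{eq:shuffle} for $\bX$ from those for $\bX^\delta$, normalize, and pass to the limit. We find that $\Lambda^{ij}_{s,t}=V^{ij}_{s,t}$ for a continuous antisymmetric path $V$, that
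\begin{equation}\label{eq:linchen}
\Lambda^{ijk}_{s,t}=\sum_{[u,v]\in\pi_n(s,t)}\big(X^i_{s,u}V^{jk}_{u,v}+V^{ij}_{u,v}X^k_{v,t}+\Lambda^{ijk}_{u,v}\big),
\end{equation}
and that
\begin{equation}\label{eq:linshuffle}
\Lambda^{iii}=0,\qquad2\Lambda^{iij}=X^iV^{ij}-\Lambda^{iji},\qquad2\Lambda^{jii}=X^iV^{ji}-\Lambda^{iji}.
\end{equation}
Suppose that $V=W$ or $V\in\cK_I$, and that for good words
\begin{equation}\label{eq:vanish}
\sum_{[u,v]\in\pi_n(s,t)}\Lambda^{ijk}_{u,v}\to0\qquad(n\to\infty),
\end{equation}
in probability when $V=W$. Then \eqref{eq:linchen} gives $\Lambda^w_{s,t}=\cT^w_{s,t}(V)$ for good $w$. Since $X_{s,u}+X_{u,t}=X_{s,t}$, the family $\cT(V)$ also satisfies \eqref{eq:linshuffle}. So the equality holds for all $w$. By continuity it suffices to check \eqref{eq:vanish} for rational $s,t$. We shall use that $\frac12+\gamma-3\alpha<0$, which follows from $4\alpha-\gamma>1$ and $\alpha<\frac12$.

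\emph{Step 2: proof of (a).} By Lemmas \ref{lem:spectral} and \ref{lem:chaos}, $Z_\delta(f)$ converges in law, jointly with $X$, to an independent centered normal variable of variance $\sigma^2\|f\|^2$. By the Cram\'er--Wold device, $(X,V)$ has the law of $(X,W)$. By Lemmas \ref{lem:besov} and \ref{lem:good} and Fatou's lemma, the sum in \eqref{eq:vanish} has $L^2$ norm at most $Cn^{1/2+\gamma-3\alpha}$. Step 1 now identifies the limit.

\emph{Step 3: the limit points.} We follow the classical route from linear functionals to a ball of limit points, as in \cite{Fi}. Almost surely, Lemma \ref{lem:lil} holds for all $f$ with rational values and endpoints. By Lemmas \ref{lem:good} and \ref{lem:chain}(b), almost surely also
\[
\limsup_{\delta\to0}\frac1{L_\delta}\Big|\sum_{[u,v]\in\pi_n(s,t)}\Lambda^{\delta,ijk}_{u,v}\Big|\le CM^3n^{1/2+\gamma-3\alpha}
\]
for all good $ijk$, all $n$ and all rational $s<t$ in $I$. Fix such an $\omega$ which satisfies \eqref{eq:as}. Every limit point $\sigma\Lambda$ satisfies \eqref{eq:vanish}, and $\sum_{i<j}\int f^{ij}dV^{ij}\le\|f\|$ for all these $f$. By the Riesz representation theorem $V\in\cK_I$, and so $\Lambda=\cT(V)$.

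Conversely, for each such $f\ne0$, Lemma \ref{lem:lil} provides a limit point with $\sum_{i<j}\int f^{ij}dV^{ij}=\|f\|$. Equality in the Cauchy--Schwarz inequality forces $\dot V=f/\|f\|$. These functions are weakly dense in the unit ball of $L^2$. On that ball, $\dot V\mapsto\cT(V)$ is continuous from the weak to the uniform topology. The set of limit points is closed, so it contains every $\sigma\cT(V)$ with $V\in\cK_I$.

\emph{Step 4: invariance.} Let $\Omega'$ be the set of $\omega$ such that, for every $I$, the lifts $\bX^\delta(\omega)$ converge in $\mathcal C^\beta_g(I)$ and the assertions in (b) hold with $\bX(\omega)$ defined as the limit. These assertions pass from an interval to its subintervals, so it is enough to require them for $I=[-k,k]$, $k\in\mathbb N$. They can be tested with rational $\delta$ and a countable dense subset of $\cK_I$. Hence $\Omega'$ is a Borel set, and it has full measure by Step 3. It is invariant by \eqref{eq:shift}.
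\end{proof}

\section{The Wong--Zakai error for the rough differential equation}\label{sec:rde}

We now compare the solution $y$ of \eqref{eq:rde} with the solution of
\begin{equation}\label{eq:ode}
\dot y^\delta=b(y^\delta)+\sum_{i=1}^dg_i(y^\delta)\dot X^{\delta,i},\qquad y^\delta_0=y_0 .
\end{equation}
All norms are taken on $I=[0,T]$, with $T$ arbitrary. Our standing assumption is the following.
\begin{description}
\item[H1:] The drift $b:\R^m\to\R^m$ is globally Lipschitz. The vector fields $g_1,\dots,g_d$ belong to $C^N_b(\R^m,\R^m)$, where $N=3$ for $H>\frac13$ and $N=4$ for $H\le\frac13$.
\end{description}
For $H>\frac13$ this is the hypothesis of \cite{CGS}, with $b(y)=Ay+f(y)$. To identify limits we use a further condition on a given solution $y$.
\begin{description}
\item[H2:] The drift $b$ is differentiable at $y_t$ for Lebesgue almost every $t\in[0,T]$.
\end{description}
This holds for every solution if $b$ is differentiable. By the theorems of Rademacher and Fubini, it holds almost surely for any Lipschitz $b$ if $y_t$ has a density for almost every $t$.

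\subsection{Existence, uniqueness and stability}

Define $g_w$ recursively by $g_{iw}=Dg_w\,g_i$. Then $g_w\in C_b^{N+1-|w|}$, and $g_{ij}-g_{ji}$ is the Lie bracket $[g_i,g_j]$. Put
\[
\nu=\min\{4\beta,1+\beta\},\qquad\vartheta=\min\{N\beta,\nu-\gamma\}.
\]
By \eqref{eq:beta}, $\nu>\vartheta>1$. We use solutions in the sense of Davie \cite{Da}.

\begin{definition}\label{def:sol}
A continuous path $y$ is a solution driven by $\bx\in\mathcal C^\beta_g([0,T])$ if
\begin{equation}\label{eq:R}
R_{s,t}:=y_{s,t}-\int_s^tb(y_u)\,du-\sum_wg_w(y_s)x^w_{s,t}=O\big((t-s)^\nu\big).
\end{equation}
\end{definition}

For a $C^1$ driver, the classical solution has $R_{s,t}=O((t-s)^2)$, so it is a solution in this sense. For $\beta>\frac13$, the third level in \eqref{eq:R} is $O((t-s)^{3\beta})$ with $3\beta>1$. In that case $(y,g(y))$ is the controlled rough path solution used in \cite{CGS}.

\begin{theorem}\label{thm:stab}
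Assume {\bf H1}. For each $\bx\in\mathcal C^\beta_g([0,T])$ and each $y_0$ there is a unique solution, and
\begin{equation}\label{eq:apriori}
\|y\|_\infty\le C(|y_0|+\cN(\bx)).
\end{equation}
Let $\tilde y$ be a solution driven by $\tilde\bx$, with remainder $\tilde R$, and put $\mathsf d=|\tilde y_0-y_0|+\|\tilde\bx-\bx\|_{\beta,\gamma}$. Then
\begin{equation}\label{eq:lip}
\|\tilde y-y\|_\infty\le\mathsf d\,\exp\big(C(|y_0|+|\tilde y_0|+\cN(\bx)+\cN(\tilde\bx))\big).
\end{equation}
If $|y_0|,|\tilde y_0|,\|\bx\|_\beta,\|\tilde\bx\|_\beta\le K$, then also
\begin{equation}\label{eq:holder}
|\tilde y_{s,t}-y_{s,t}|\le C_K\mathsf d\,(t-s)^{\beta-\gamma},\qquad|\tilde R_{s,t}-R_{s,t}|\le C_K\mathsf d\,(t-s)^\vartheta .
\end{equation}
\end{theorem}

\begin{proof}
We first prove the estimates for given solutions. Consider the control
\begin{equation}\label{eq:varpi}
\varpi(s,t)=t-s+\varpi_\bx(s,t)+\varpi_{\tilde\bx}(s,t)+\int_s^t\big(|b(y_u)|+|b(\tilde y_u)|\big)du,
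\end{equation}
and let $c$ be the constant of Theorem \ref{thm:local}. By superadditivity, an interval on which a control is at most $A$ can be cut into at most $1+4A/c$ pieces on which it is at most $c/4$. Do this for each of the four summands, and take the common refinement. Then $[0,t]$ is cut into
\begin{equation}\label{eq:count}
n(t)\le C\Big(\cN(\bx)+\cN(\tilde\bx)+\int_0^t\big(|b(y_u)|+|b(\tilde y_u)|\big)du\Big)
\end{equation}
intervals on which $\varpi\le c$.

Take $\tilde\bx=\bx$ and $\tilde y=y$. By \eqref{eq:loc1}, $|y_t|\le|y_0|+Cn(t)$. Since $b$ has linear growth, Gronwall's inequality gives \eqref{eq:apriori}. In the general case we iterate \eqref{eq:loc3} and get $\|\tilde y-y\|_\infty\le2^{n(T)}\mathsf d$. Together with \eqref{eq:count} and \eqref{eq:apriori}, this gives \eqref{eq:lip} and hence uniqueness.

Under the bound $K$ we have $\varpi(s,t)\le C_K(t-s)$, by \eqref{eq:control} and \eqref{eq:apriori}. So \eqref{eq:holder} follows from \eqref{eq:loc2} and \eqref{eq:lip} when $C_K(t-s)\le c$. For longer intervals it follows directly from \eqref{eq:lip} and the definition of $R$.

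For existence, approximate $\bx$ in $\|\cdot\|_\beta$ by lifts of $C^1$ paths. The classical solutions converge uniformly by \eqref{eq:lip}. By \eqref{eq:loc1} their remainders are uniformly $O((t-s)^\nu)$. Thus the limit is a solution.
\end{proof}

\subsection{Linearization of the solution map}

\begin{lemma}\label{lem:lin}
Assume {\bf H1}, and let $y$ be a solution driven by $\bx$ which satisfies {\bf H2}. Then $y_t$ is differentiable with respect to the initial value at $y_0$. Its derivative $J_t$ is invertible and continuous in $t$. Put
\[
\cU_n(\Lambda)_t=J_t\sum_{[u,v]\in\pi_n(0,t)}J_v^{-1}\sum_wg_w(y_u)\Lambda^w_{u,v}.
\]
For every $t\in[0,T]$ and $K\ge1+\|\bx\|_\beta$,
\begin{equation}\label{eq:lin}
\lim_{n\to\infty}\limsup_{\eps\to0}\ \sup\Big|\frac{\tilde y_t-y_t}\eps-J_te-\cU_n\Big(\frac{\tilde\bx-\bx}\eps\Big)_t\Big|=0 .
\end{equation}
Here $\tilde y$ is driven by $\tilde\bx$ and starts at $y_0+\eps e$. The supremum is over $|e|\le K$ and over $\tilde\bx\in\mathcal C^\beta_g$ with $\|\tilde\bx\|_\beta\le K$ and $\|\tilde\bx-\bx\|_{\beta,\gamma}\le K\eps$.
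\end{lemma}

\begin{proof}
Constants in this proof may depend on $\bx$, $y_0$ and $K$. Let $U=(\tilde y-y)/\eps$ and $\Lambda=(\tilde\bx-\bx)/\eps$, with $\eps\le1$. By Theorem \ref{thm:stab}, $U$ is bounded and $(\beta-\gamma)$-H\"older, uniformly in $\eps$, $e$ and $\tilde\bx$. By {\bf H2} and dominated convergence,
\[
\int_0^T\sup_{|a|\le C}\Big|\frac{b(y_\tau+\eps a)-b(y_\tau)}\eps-Db(y_\tau)a\Big|\,d\tau\to0 .
\]
Also $\int_u^vDb(y_\tau)U_{u,\tau}\,d\tau=O((v-u)^\vartheta)$, and every $g_w$ is $C^1$. Subtract the two expansions \eqref{eq:R} and use \eqref{eq:holder}. This gives
\begin{equation}\label{eq:Uexp}
U_v=A_{u,v}U_u+\sum_wg_w(y_u)\Lambda^w_{u,v}+O\big((v-u)^\vartheta\big)+o(1),
\end{equation}
where
\[
A_{u,v}=\mathrm{Id}+\int_u^vDb(y_\tau)\,d\tau+\sum_wDg_w(y_u)x^w_{u,v}.
\]
The $O$-term is uniform in all parameters. The term $o(1)$ tends to zero with $\eps$, uniformly in $u,v,e,\tilde\bx$.

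Take $\tilde\bx=\bx$ and let $e$ run through the standard basis. Along a subsequence, the paths $U$ converge uniformly to the columns of a continuous matrix path $J$. It satisfies $J_0=\mathrm{Id}$ and $J_v=A_{u,v}J_u+O((v-u)^\vartheta)$.

Suppose that $J$ is invertible on $[0,t]$. There $J_v^{-1}A_{u,v}=J_u^{-1}+O((v-u)^\vartheta)$. For general $\tilde\bx$ and $e$, multiply \eqref{eq:Uexp} by $J_v^{-1}$ and sum over $\pi_n(0,t)$. The terms $J^{-1}U$ telescope, and
\[
|U_t-J_te-\cU_n(\Lambda)_t|\le C_tn^{1-\vartheta}+C_tn\,o(1).
\]
This proves \eqref{eq:lin} at time $t$. The case $\tilde\bx=\bx$ shows that $J_t$ is the derivative with respect to $y_0$.

It remains to show that $J$ stays invertible. Let $\tilde\bx=\bx$. Restarting the equation at time $u$ and using \eqref{eq:holder}, we get $|U_{u,v}|\le C|U_u|(v-u)^{\beta-\gamma}$. So $|U_v|\ge|U_u|/2$ whenever $v-u$ is below a fixed length. Hence $|U_t|\ge c'|e|$ on $[0,T]$ for some $c'>0$ independent of $\eps$ and $e$. It follows that $\|J_t^{-1}\|\le1/c'$ as long as $J$ is invertible on $[0,t]$. By continuity, there is no first time at which $J$ is singular.
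\end{proof}

\subsection{Exact rate, limit law and law of the iterated logarithm}

Let $y$ solve \eqref{eq:rde} and satisfy {\bf H2}. For $V=W$ or $V\in\cK_{[0,T]}$, define
\[
\cU(V)_t=\sum_{i<j}\int_0^t\Phi^{ij}_{s,t}\,dV^{ij}_s,\qquad\Phi^{ij}_{s,t}=J_tJ_s^{-1}[g_i,g_j](y_s).
\]

\begin{theorem}\label{thm:main}
Let $H\in(\frac14,\frac12)$ and $\gamma=2H-\frac12$, and assume {\bf H1}. Let $y$ and $y^\delta$ solve \eqref{eq:rde} and \eqref{eq:ode}. Let $\sigma$ be given by \eqref{eq:sigma}, and let $\Omega'$ be the $\theta$-invariant set of Theorem \ref{thm:noise}, which does not depend on $b$, $g$, $y_0$ or $T$.
\begin{itemize}
\item[(i)] For all $T,K,q<\infty$ there is $C$ such that
\[
\Big\|\sup_{|y_0|\le K}\ \sup_{t\le T}|y^\delta_t-y_t|\Big\|_{L^q}\le C\delta^\gamma,\qquad\delta\in(0,1].
\]
\item[(ii)] Fix $y_0$ and suppose that {\bf H2} holds almost surely. Then, as $\delta\to0$,
\[
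\big(X,\ \delta^{-\gamma}(y^\delta-y)\big)\longrightarrow\big(X,\ \sigma\,\cU(W)\big)
\]
in law in $\Omega\times C([0,T],\R^m)$. All moments of $\delta^{-\gamma}\|y^\delta-y\|_\infty$ and of $\delta^{-\gamma}|y^\delta_t-y_t|$ converge to those of the limit.
\item[(iii)] For every $\omega\in\Omega'$ and all $T,K<\infty$,
\[
\sup_{|y_0|\le K}\ \sup_{t\le T}|y^\delta_t-y_t|=O\big(\delta^\gamma\sqrt{\log\log(1/\delta)}\big)\qquad(\delta\to0).
\]
For each $y_0$, the family $(y^\delta-y)/(\delta^\gamma L_\delta)$ is relatively compact in $C([0,T],\R^m)$ as $\delta\to0$. If {\bf H2} holds for $(\omega,y_0)$, its set of limit points is exactly
\[
\{\sigma\,\cU(V):V\in\cK_{[0,T]}\}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) On the event $B_\delta=\{\|\bX^\delta-\bX\|_\beta\le1\}$ we have $\varpi_{\bX^\delta}(s,t)\le C(\varpi_\bX(s,t)+t-s)$. Hence $\cN(\bX^\delta)\le C\cN(\bX)$ there. By \eqref{eq:lip}, the error on $B_\delta$ is at most $Ce^{C\cN(\bX)}\|\bX^\delta-\bX\|_{\beta,\gamma}$. This is $O(\delta^\gamma)$ in $L^q$, by \eqref{eq:Lq} and Theorem \ref{thm:lift}.

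Outside $B_\delta$, \eqref{eq:apriori} and \eqref{eq:control} bound the error by $C(1+\|\bX\|_\beta+\|\bX^\delta\|_\beta)^p$. All moments of this variable are bounded uniformly in $\delta$. By \eqref{eq:Lq}, $\PP(B_\delta^c)=O(\delta^k)$ for every $k$. The Cauchy--Schwarz inequality completes the proof of (i).

For the other two parts, note that the definition of $\cT$ and the antisymmetry of $V$ give
\[
\cU_n(\cT(V))_t=\sum_{i<j}\int_0^t\phi^{ij}_n(s)\,dV^{ij}_s,
\]
where $\phi_n^{ij}$ depends on $X$ but not on $V$. On a cell $[u,v]$ it equals $J_tJ_v^{-1}[g_i,g_j](y_u)$ plus terms from the third level, each of which contains a factor $X_{u,s}$ or $X_{s,v}$. Thus $\phi^{ij}_n\to\Phi^{ij}_{\cdot,t}$ uniformly. Consequently
\begin{equation}\label{eq:Un}
\cU_n(\cT(V))_t\to\cU(V)_t\qquad(n\to\infty)
\end{equation}
for every $V\in\cK_{[0,T]}$. For $V=W$ the same holds in probability, by the conditional It\^o isometry.

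(ii) Let $U^\delta=\delta^{-\gamma}(y^\delta-y)$. Let $B_{K,\delta}$ be the event that $\|\bX\|_\beta$, $\|\bX^\delta\|_\beta$ and $\|\Lambda^\delta\|_{\beta,\gamma}$ are all at most $K$. By \eqref{eq:Lq}, $\sup_\delta\PP(B_{K,\delta}^c)\to0$ as $K\to\infty$. So $U^\delta$ is tight by \eqref{eq:holder}. Apply \eqref{eq:lin} for fixed $\omega$, with $\eps=\delta^\gamma$ and $e=0$. Almost surely,
\[
\lim_{n\to\infty}\limsup_{\delta\to0}1_{B_{K,\delta}}|U^\delta_t-\cU_n(\Lambda^\delta)_t|=0 .
\]
By Fatou's lemma, and then letting $K\to\infty$, we get for every $a>0$
\begin{equation}\label{eq:close}
\lim_{n\to\infty}\limsup_{\delta\to0}\PP\big(|U^\delta_t-\cU_n(\Lambda^\delta)_t|>a\big)=0 .
\end{equation}
In Theorem \ref{thm:noise}(a) the first component does not depend on $\delta$. The convergence is therefore stable, and it holds jointly with the $X$-measurable paths $y$, $J$ and $J^{-1}$. For fixed $n$ it follows that $\cU_n(\Lambda^\delta)$ converges to $\sigma\,\cU_n(\cT(W))$ in finite-dimensional distributions, jointly with $X$. Together with \eqref{eq:Un} and \eqref{eq:close}, this identifies the limit of $(X,U^\delta)$. The moments converge by (i).

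(iii) Fix $\omega\in\Omega'$. The bound and the relative compactness follow from \eqref{eq:as}, \eqref{eq:lip} and \eqref{eq:holder}. Assume {\bf H2}, and suppose that $\Lambda^\delta/L_\delta\to\sigma\cT(V)$ along a sequence $\delta\to0$. Apply \eqref{eq:lin} with $\eps=\delta^\gamma L_\delta$ and $e=0$, and then \eqref{eq:Un}. Along this sequence, $(y^\delta-y)/(\delta^\gamma L_\delta)$ tends to $\sigma\,\cU(V)$ pointwise, and hence uniformly. By Theorem \ref{thm:noise}(b), every sequence $\delta\to0$ has a subsequence of this kind, and every $V\in\cK_{[0,T]}$ occurs.
\end{proof}

\begin{remark}\label{rem:sharp}
Put $\Sigma_t=\sum_{i<j}\int_0^t\Phi^{ij}_{s,t}(\Phi^{ij}_{s,t})^\top ds$. The maximum of $|\cU(V)_t|^2$ over $\cK_{[0,T]}$ is the largest eigenvalue of $\Sigma_t$. So (iii) gives \eqref{eq:introlil}, while (ii) gives
\[
\lim_{\delta\to0}\delta^{1-4H}\,\E|y^\delta_t-y_t|^2=\sigma^2\,\E\operatorname{tr}\Sigma_t .
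\]
Both constants are positive for every $t>0$ as soon as $[g_i,g_j](y_0)\ne0$ for some $i,j$. Hence neither the rate in (i) nor the rate in (iii) can be improved.

The range of $H$ cannot be enlarged either. For $H\le\frac14$ the integral \eqref{eq:sigma} diverges. For $H=\frac12$, which is included in the convergence theorem of \cite{CGS}, statement (i) is false. Indeed, take $b=0$ and $g=\mathrm{Id}$. The error is then $X^\delta-X$. Its supremum is at least of order $\sqrt{\delta\log(1/\delta)}$, the size of the maximum of about $1/\delta$ independent normal variables with variance of order $\delta$.
\end{remark}

\subsection{Random dynamical systems}

\begin{theorem}
Assume {\bf H1}. Equations \eqref{eq:rde} and \eqref{eq:ode} generate continuous random dynamical systems $\varphi$ and $\varphi^\delta$ over $\Omega'$. For every $\omega\in\Omega'$ and all $T,K<\infty$,
\[
\sup_{|\tau|\le T}\ \sup_{t\le T,\ |y_0|\le K}\big|\varphi^\delta(t,\theta_\tau\omega,y_0)-\varphi(t,\theta_\tau\omega,y_0)\big|=O(\delta^\gamma L_\delta)\qquad(\delta\to0).
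\]
\end{theorem}

\begin{proof}
On $\Omega'$ the identity \eqref{eq:shift} passes to the limit $\delta=0$. By Definition \ref{def:sol}, if $y$ is driven by $\bX^\delta(\omega)$ with $\delta\ge0$, then $y_{s+\cdot}$ is driven by $\bX^\delta(\theta_s\omega)$. Uniqueness gives the cocycle property. By Theorem \ref{thm:stab}, the solution is continuous in the time, the initial value and the rough path, and this gives measurability. The estimate follows from \eqref{eq:lip} and \eqref{eq:control}, with \eqref{eq:as} applied on $[-T,2T]$.
\end{proof}

\appendix

\section{Results on Gaussian processes and their lifts}\label{app:A}

\begin{theorem}[{\cite{CQ}, \cite[Chapter 15]{FV}, \cite{CLL}}]\label{thm:lift}
Let $\frac14<\beta<H<\frac12$. The fractional Brownian motion has a natural lift $\bX$, which lies in $\mathcal C^\beta_g(I)$ almost surely, and $\|\bX\|_\beta$ has all moments. The mollifier approximations converge to it; in particular, $X^{\delta,w}_{s,t}\to X^w_{s,t}$ in probability. Moreover, $\E e^{c\cN(\bX)}<\infty$ for every $c>0$.
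\end{theorem}

The last statement follows from the bound $\PP(\cN(\bX)>n)\le C\exp(-n^{2/q}/C)$ of Cass, Litterer and Lyons \cite{CLL}. That bound requires the Cameron--Martin space to embed into the paths of finite $q$-variation, with $1/p+1/q>1$. Here any $q$ slightly larger than $(H+\frac12)^{-1}$ will do, and then $q<2$. For $\beta>\frac13$ the third level is the Lyons extension, which changes the homogeneous $p$-variation norm by at most a constant factor.

\begin{lemma}\label{lem:chain}
Let $(\Xi_a)_{a\in D}$ take values in a normed space, where $D\subset\R^k$ is bounded. Suppose that $\|\Xi_a-\Xi_{a'}\|_\psi\le A|a-a'|^\lambda$ for some $\lambda\in(0,1]$. With $C=C(k,\lambda)$, the following hold.
\begin{itemize}
\item[(a)] For every countable $D_0\subset D$, $\big\|\sup_{a,a'\in D_0}|\Xi_a-\Xi_{a'}|\big\|_\psi\le CA(\operatorname{diam}D_0)^\lambda$.
\item[(b)] Let $D=[0,1]$ and $\Xi_0=0$, and let $\Xi$ be continuous on $(0,1]$. For each $\rho\in(0,1)$, almost surely,
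\[
\limsup_{\delta\to0}\frac{|\Xi_\delta|}{\delta^\lambda L_\delta}\le CA,\qquad
\limsup_{n\to\infty}\ \sup_{\rho^{n+1}\le\delta\le\rho^n}\frac{|\Xi_\delta-\Xi_{\rho^n}|}{\rho^{n\lambda}L_{\rho^n}}\le CA(1-\rho)^\lambda .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Dudley's entropy bound \cite[Chapter 11]{LT}. For (b), apply (a) to the rational points and endpoints of $[0,2^{-n}]$ and of $[\rho^{n+1},\rho^n]$. For any variable $Z$ we have $\PP(|Z|>L_{\rho^n}\|Z\|_\psi)\le2(n\log\rho)^{-2}$, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{lemma}\label{lem:chaos}
\begin{itemize}
\item[(a)] Let $Z=\sum_kc_k(G_k^2-1)$ have variance $v^2>0$, where the $G_k$ are independent standard normal variables. Then $\sup_x|\PP(Z>vx)-\PP(G_1>x)|\le C\sup_k|c_k|/v$.
\item[(b)] Let $Z_n$ belong to the second Wiener chaos of $X$. Suppose that $\E Z_n^2\to v^2$ and that $Z_n$ converges in law to a centered normal variable $Z$ of variance $v^2$. Then $(X,Z_n)$ converges in law to $(X,Z)$, with $Z$ independent of $X$.
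\end{itemize}
\end{lemma}

Part (a) is the Berry--Esseen theorem for independent summands, since $\sum_k|c_k|^3\le v^2\sup_k|c_k|$. Part (b) is a special case of the Peccati--Tudor theorem \cite[Theorem 6.2.3]{NP}.

\section{Local estimates for the solutions}\label{app:B}

Write $\partial R_{s,u,t}=R_{s,t}-R_{s,u}-R_{u,t}$. For a control $\varpi$ and $a>1$, we use the sewing inequality
\begin{equation}\label{eq:sew}
\sup_{s<t}\frac{|R_{s,t}|}{\varpi(s,t)^a}\le\frac1{1-2^{1-a}}\sup_{s<u<t}\frac{|\partial R_{s,u,t}|}{\varpi(s,t)^a},
\end{equation}
valid whenever the left side is finite. To see it, choose $u$ such that $\varpi(s,u)=\varpi(u,t)\le\varpi(s,t)/2$.

\begin{theorem}\label{thm:local}
Assume {\bf H1}. Let $y,\tilde y$ be solutions driven by $\bx,\tilde\bx$, and let $\varpi$ be the control \eqref{eq:varpi}. Put $z=\tilde y-y$ and $\eps=\|\tilde\bx-\bx\|_{\beta,\gamma}$. There are $c\in(0,1)$ and $C$, independent of the drivers and the solutions, with the following property. If $\varpi(s_0,t_0)\le c$ and $S=\eps+\sup_{[s_0,t_0]}|z|$, then for $s_0\le s\le t\le t_0$,
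\begin{gather}
|y_{s,t}|\le C\varpi(s,t)^\beta,\qquad|R_{s,t}|\le C\varpi(s,t)^\nu,\label{eq:loc1}\\
|z_{s,t}|\le CS\varpi(s,t)^{\beta-\gamma},\qquad|\tilde R_{s,t}-R_{s,t}|\le CS\varpi(s,t)^\vartheta,\label{eq:loc2}\\
S\le2(\eps+|z_{s_0}|).\label{eq:loc3}
\end{gather}
\end{theorem}

\begin{proof}
Fix $s<u<t$ in $[s_0,t_0]$ and write $\varpi=\varpi(s,t)\le1$. By \eqref{eq:chen},
\begin{equation}\label{eq:dR}
\partial R_{s,u,t}=\sum_wE^wx^w_{u,t},\qquad E^w=g_w(y_u)-\sum_{0\le|w'|\le3-|w|}g_{w'w}(y_s)x^{w'}_{s,u}.
\end{equation}
Put $Y=y_{s,u}$ and $a_k=\sum_{|w|=k}g_w(y_s)x^w_{s,u}$. Then $|a_k|\le C\varpi^{k\beta}$ and
\begin{equation}\label{eq:Y}
Y=a_1+a_2+a_3+\int_s^ub(y_\tau)\,d\tau+R_{s,u}.
\end{equation}
Let $\cR_k\phi(y,Y)=\phi(y+Y)-\sum_{j<k}\frac1{j!}D^j\phi(y)[Y^{\otimes j}]$ be the Taylor remainder. We have $g_{ijw}=Dg_w\,g_{ij}+D^2g_w[g_i,g_j]$ and $x^{ij}+x^{ji}=x^ix^j$. Therefore
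\begin{equation}\label{eq:E}
E^w=\cR_{4-|w|}g_w(y_s,Y)+
\begin{cases}
0,&|w|=3,\\
Dg_w(y_s)[Y-a_1],&|w|=2,\\
Dg_w(y_s)[Y-a_1-a_2]+\frac12D^2g_w(y_s)[Y-a_1,Y+a_1],&|w|=1.
\end{cases}
\end{equation}
The derivatives of $\cR_k\phi$ in $Y$ and in $y$ are $\cR_{k-1}D\phi$ and $\cR_kD\phi$. Since $g_w\in C_b^{N+1-|w|}$ with $N\in\{3,4\}$, the function $\cR=\cR_{4-|w|}g_w$ satisfies
\begin{equation}\label{eq:taylor}
|\cR|\le C|Y|^{4-|w|},\qquad|D_Y\cR|\le C|Y|^{3-|w|},\qquad|D_y\cR|\le C|Y|^{N-|w|}.
\end{equation}
The other coefficients in \eqref{eq:E} are bounded Lipschitz functions of $y_s$.

\emph{One solution.} By \eqref{eq:dR}, $E^w$ depends on $Y$ only through $g_w(y_s+Y)$, so it is Lipschitz in $Y$. By \eqref{eq:E}, its value at $Y=a_1+a_2$ is $O(\varpi^{(4-|w|)\beta})$. With \eqref{eq:Y} we get
\[
|\partial R_{s,u,t}|\le C\varpi^{4\beta}+C\varpi^\beta\big(\varpi^{3\beta}+\varpi+|R_{s,u}|\big)\le C\varpi^\nu+Cc^\beta|R_{s,u}| .
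\]
Apply \eqref{eq:sew} with $a=\nu$. Its left side is finite by Definition \ref{def:sol}, as $\varpi(s,t)\ge t-s$. For small $c$ the last term is absorbed, and \eqref{eq:loc1} follows. By \eqref{eq:Y},
\begin{equation}\label{eq:sizes}
|Y|\le C\varpi^\beta,\qquad|Y-a_1|\le C\varpi^{2\beta},\qquad|Y-a_1-a_2|\le C\varpi^{\nu-\beta}.
\end{equation}
The same bounds hold for $\tilde y$.

\emph{Two solutions.} Let $\Delta$ denote the difference between a quantity for $(\tilde y,\tilde\bx)$ and the same quantity for $(y,\bx)$. Since $\beta>\gamma$ and $t-s\le\varpi$,
\[
|\Delta x^w_{u,t}|\le S\varpi^{|w|\beta-\gamma},\qquad|\Delta a_k|\le CS\varpi^{k\beta-\gamma},\qquad\Big|\Delta\int_s^ub(y_\tau)\,d\tau\Big|\le CS\varpi .
\]
By \eqref{eq:Y}, each quantity bounded by $C\varpi^a$ in \eqref{eq:sizes} has a difference of at most $CS\varpi^{a-\gamma}+|\Delta R_{s,u}|$.

Insert \eqref{eq:E} into \eqref{eq:dR}. Every resulting term is $O(\varpi^\nu)$. We change its arguments one at a time, using \eqref{eq:taylor}. Changing the base point $y_s$ in a Taylor remainder costs at most $CS\varpi^{(N-|w|)\beta}\varpi^{|w|\beta}=CS\varpi^{N\beta}$. Every other change costs at most $CS\varpi^{\nu-\gamma}+C\varpi^\beta|\Delta R_{s,u}|$, where the factor $\varpi^\beta$ comes from $x^w_{u,t}$ or $\tilde x^w_{u,t}$. Hence
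\[
|\partial(\Delta R)_{s,u,t}|\le CS\varpi^\vartheta+Cc^\beta|\Delta R_{s,u}| .
\]
For small $c$, \eqref{eq:sew} with $a=\vartheta$ gives the second bound in \eqref{eq:loc2}. The first then follows from \eqref{eq:Y}. Finally, $S\le\eps+|z_{s_0}|+CSc^{\beta-\gamma}$. Decreasing $c$ once more gives \eqref{eq:loc3}.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AN} S. Aida and N. Naganuma. An interpolation of discrete rough differential equations and its applications to analysis of error distributions. arXiv:2302.03912.

\bibitem{Ar} L. Arnold. \emph{Random Dynamical Systems}. Springer, 1998.

\bibitem{BFRS} C. Bayer, P. K. Friz, S. Riedel and J. Schoenmakers. From rough path estimates to multilevel Monte Carlo. \emph{SIAM J. Numer. Anal.} 54, 2016.

\bibitem{CGS} Q. Cao, H. Gao and B. Schmalfuss. Wong--Zakai type approximations of rough random dynamical systems by smooth noise. arXiv:2210.04239.

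\bibitem{CLL} T. Cass, C. Litterer and T. Lyons. Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41, 2013.

\bibitem{CKR} Z. Ciesielski, G. Kerkyacharian and B. Roynette. Quelques espaces fonctionnels associ\'es \`a des processus gaussiens. \emph{Studia Math.} 107, 1993.

\bibitem{CQ} L. Coutin and Z. Qian. Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields} 122, 2002.

\bibitem{Da} A. M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express}, 2008.

\bibitem{Fi} H. Finkelstein. The law of the iterated logarithm for empirical distributions. \emph{Ann. Math. Statist.} 42, 1971.

\bibitem{FR} P. Friz and S. Riedel. Convergence rates for the full Gaussian rough paths. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50, 2014.

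\bibitem{FV} P. K. Friz and N. B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{GGGLS} H. Gao, M. J. Garrido-Atienza, A. Gu, K. Lu and B. Schmalfuss. Rough path theory to approximate random dynamical systems. \emph{SIAM J. Appl. Dyn. Syst.} 20, 2021.

\bibitem{GK} P. Gassiat and T. Klose. Gaussian rough paths lifts via complementary Young regularity. arXiv:2311.04312.

\bibitem{Hu} F. Huber. Weak and strong discretization errors for signatures of Gaussian processes. arXiv:2611.08588.

\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{LiT} Y. Liu and S. Tindel. First-order Euler scheme for SDEs driven by fractional Brownian motions: the rough case. \emph{Ann. Appl. Probab.} 29, 2019.

\bibitem{Na} N. Naganuma. Exact convergence rate of the Wong--Zakai approximation to RDEs driven by Gaussian rough paths. \emph{RIMS K\^oky\^uroku} 1952, 135--142, 2015.

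\bibitem{NTU} A. Neuenkirch, S. Tindel and J. Unterberger. Discretizing the fractional L\'evy area. \emph{Stochastic Process. Appl.} 120, 2010.

\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{St} V. Strassen. An invariance principle for the law of the iterated logarithm. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 3, 1964.

\bibitem{Ue} K. Ueda. Error distribution for one-dimensional stochastic differential equation driven by fractional Brownian motion. arXiv:2309.13897.

\bibitem{WZ} E. Wong and M. Zakai. On the convergence of ordinary integrals to stochastic integrals. \emph{Ann. Math. Statist.} 36, 1965.

\end{thebibliography}

\end{document}
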